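# A short proof of the linear arboricity theorem for 3-degenerate graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basavaraju, Bishnu, Francis and Pattanayak proved that the edges of a 3-degenerate graph of maximum degree Δ ≥ 9 can be partitioned into ⌈Δ/2⌉ linear forests, with the two edges at each vertex of degree 2 in different forests. We give a self-contained one-page proof, whose induction step uses at most one Kempe swap. Combined with Vizing's fan, the same idea lowers 9 to 7. More generally, it shows that every d-degenerate graph with Δ ≥ 2d+1 has linear arboricity ⌈Δ/2⌉.

## 1. Introduction

Graphs are finite and simple. A graph is *d-degenerate* if its vertices can be ordered so that each has at most d later neighbours. A *linear k-colouring* is a colouring of the edges with k colours in which each colour class is a vertex-disjoint union of paths. The *linear arboricity* la(G) is the least k for which G has such a colouring. A vertex is *monochromatic* if it has degree 2 and its two edges have the same colour.

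Clearly la(G) ≥ ⌈Δ/2⌉, where Δ = Δ(G) is the maximum degree. The Linear Arboricity Conjecture of Akiyama, Exoo and Harary [1] asserts that la(G) ≤ ⌈(Δ+1)/2⌉.

We reprove the main theorem of Basavaraju, Bishnu, Francis and Pattanayak.

**Theorem 1** ([3, Theorem 1]). *Let m ≥ 9. Every 3-degenerate graph of maximum degree at most m has a linear ⌈m/2⌉-colouring with no monochromatic vertex.*

### Previous results

The same authors proved the conjecture for all 3-degenerate graphs in [2], and gave a second proof in [3]. For general d-degenerate graphs, the best results we know are the following.

- Chen, Hao and Yu [4] proved that la(G) = ⌈Δ/2⌉ when Δ ≥ 2d²−d. They asked whether this threshold can be made linear in d, and in particular whether 2d suffices (see [3, Section 1]).
- Wdowinski [8] proved the conjectured bound ⌈(Δ+1)/2⌉ when Δ ≥ 4d−2, even for multigraphs.
- Chen, Hao and Yu [5] lowered the latter threshold to 3d−1 for simple graphs.

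None of these gives Theorem 1 for Δ = 10, 12 or 14, and the only earlier proof of the full theorem that we know is the one in [3]. That proof deletes a set of edges around a vertex and identifies neighbours in pairs along a maximal matching of an auxiliary graph. It then chooses an extension of the inductive colouring that minimises first the number of monochromatic vertices and then the number of monochromatic cycles. Each kind of defect is eliminated by its own case analysis.

### What is new

Our main contribution is the proof of Theorem 1 in Section 2. We direct the edges along a degeneracy order and require the out-edges at each vertex to have distinct colours. This local condition excludes monochromatic cycles and, for a suitable order, monochromatic vertices. It is also preserved by Kempe swaps once each vertex has been split in two. We can therefore colour one edge at a time, and neither kind of defect ever has to be repaired.

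In Section 3, which is not needed for Theorem 1, the same method gives a stronger result.

**Theorem 2.** *Let k ≥ 1, and suppose that either*

*(i) G is (k−1)-degenerate and Δ(G) ≤ 2k, or*

*(ii) G is k-degenerate and Δ(G) ≤ 2k−1.*

*Then G has a linear k-colouring. If k ≥ 3, it has one with no monochromatic vertex.*

This lowers the threshold 2d²−d to 2d+1 for d ≥ 2, and the threshold 3d−1 to 2d−2. Section 4 deduces the conjecture for 3-degenerate and 4-degenerate graphs. Our proofs give polynomial-time algorithms, but we do not claim the linear running time of the algorithms in [2, 3].

The tools are classical. Giving out-edges distinct colours is the usual way to partition a d-degenerate graph into d forests. Orienting a graph and splitting its vertices is a standard reduction to proper edge colouring; see [8] for orientation methods in linear arboricity. The recolouring steps are those of Vizing [7].

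## 2. Proof of Theorem 1

### Good colourings

An *ordered graph* is a graph with a linear order on its vertices. We direct each edge from its earlier end to its later end. A *source* is a vertex with no in-edge, coloured or not.

A colouring of some or all of the edges is **good** if, at every vertex, each colour occurs at most twice, and at most once on the out-edges.

A good colouring of all the edges is linear. Indeed, each colour class has maximum degree at most 2. Also, the first vertex of any cycle has two out-edges on that cycle, and these have different colours.

A colour is **free** at a source if it does not occur there. It is **free** at a non-source if it occurs there at most once. An edge leaving a source can be coloured, or recoloured, with any colour that is free at both of its ends, and the colouring stays good.

### Kempe swaps

Given a good colouring, split the vertices as follows. For each non-source p, add a new vertex p′. Each colour that occurs twice at p occurs on an in-edge of p; choose one such in-edge and move its end from p to p′. For a source p, put p′ = p.

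The coloured edges now form a properly edge-coloured graph, the *split graph*. It has two properties.

**(S1)** A colour that is free at p does not occur at p′.

**(S2)** Every proper edge colouring of the split graph gives a good colouring of the original graph. In that colouring, a colour that does not occur at p′ is free at p.

Property (S1) holds by construction. Property (S2) holds because a source has one copy, any other vertex has two copies, and all the out-edges of a vertex lie at the same copy.

**Lemma 3.** *Let x, y, z be distinct vertices. Suppose that, in a good colouring, α is free at z and another colour γ is free at both x and y. Then, by interchanging α and γ on some edges, we can obtain a good colouring in which α is free at z and at one of x, y.*

*Proof.* In the split graph, consider the spanning subgraph formed by the edges coloured α or γ. Its components are paths (possibly trivial) and cycles. By (S1), each of x′, y′, z′ has degree at most 1 in this subgraph, so they do not all lie in one component. Say x′ is not in the component of z′. Interchange α and γ on the component of x′. The colouring is still proper, and α occurs at neither x′ nor z′. Now apply (S2). ∎

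### The induction

**Proposition 4.** *Let k ≥ 5. Every ordered graph with out-degrees at most 3 and degrees at most 2k has a good k-colouring of all its edges.*

*Proof.* We use induction on the number of edges, the edgeless case being trivial. Let v be the first vertex that is not a source. Its in-neighbours are sources, so they have degree at most 3. Choose an in-edge uv, and take a good colouring of all the other edges.

At most 2k−1 edges at v are coloured, so some colour α is free at v. Let β be a colour free at u. If β is free at v, give it to uv. Otherwise β occurs twice at v, and hence on an in-edge wv with w ≠ u.

If α is free at u, give it to uv. If α is free at w, recolour wv with α and give β to uv.

Suppose then that α occurs at both u and w. There are at most two coloured edges at u and at most three at w, so together they carry at most four colours. As k ≥ 5, some colour γ is free at both u and w. By Lemma 3, we can make α free at u or at w while keeping it free at v. The edges coloured β are unchanged, since β ∉ {α, γ}. We finish as in the preceding paragraph. ∎

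*Proof of Theorem 1.* Let G be the given graph and put k = ⌈m/2⌉ ≥ 5. Let T be the set of vertices of degree 2 in G, and let I be the set of edges with both ends in T.

Order G−I by listing T first, followed by a 3-degeneracy order of G−T. All out-degrees are at most 3, and every vertex of T is a source. Proposition 4 therefore gives a linear k-colouring of G−I in which no colour is repeated at a vertex of T.

Put back the edges of I one at a time. Each is adjacent to at most two other edges, so we can give it a colour that appears on neither. This creates no monochromatic vertex and keeps the colouring linear. ∎

## 3. Proof of Theorem 2

We replace the pair u, w above by a Vizing fan.

**Proposition 5.** *An ordered graph has a good k-colouring of all its edges if either*

*(i) its out-degrees are at most k−1 and its degrees are at most 2k, or*

*(ii) its out-degrees are at most k and its degrees are at most 2k−1.*

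*Proof.* We use induction on the number of edges, and may assume that there is an edge. In case (i), let z be the first non-source and let X be its set of in-neighbours. In case (ii), let z be a non-isolated source and let X be its set of neighbours. In both cases, every edge between z and a vertex x ∈ X leaves a source. We write zx for this edge regardless of its direction.

Choose x₀ ∈ X, and take a good colouring of all edges except zx₀. Then:

(a) every vertex of X ∪ {z} has a free colour;

(b) every colour that is not free at z occurs on an edge zx with x ∈ X.

Indeed, in case (i) the vertices of X are sources of degree at most k−1, the vertex z has at most 2k−1 coloured edges, and a colour occurring twice at z occurs on an in-edge. In case (ii) the vertices of X are non-sources of degree at most 2k−1, and z has at most k−1 coloured edges, all going to X.

**The fan.** Starting from x₀, proceed as follows. Given xⱼ, choose a colour βⱼ that is free at xⱼ. Stop if βⱼ is free at z or equals an earlier βᵢ. Otherwise use (b) to choose xⱼ₊₁ ∈ X such that zxⱼ₊₁ has colour βⱼ.

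The chosen vertices are distinct, because zx₀ is uncoloured and zx₁, zx₂, … have distinct colours. So the process stops at some index j. For every s < j,

> (Fₛ) the colour βₛ is free at xₛ and is the colour of zxₛ₊₁.

**Shifting.** Suppose that, for some t ≤ j, condition (Fₛ) holds for all s < t and some colour is free at both z and xₜ. Then we can finish. Give that colour to zxₜ. If t > 0, the colour βₜ₋₁ is now free at both z and xₜ₋₁, so give it to zxₜ₋₁. Continue in this way until zx₀ is coloured.

In particular, we are done if βⱼ is free at z. So assume that βⱼ = βᵢ for some i < j, and call this colour γ. Let α be free at z. None of β₀, …, βⱼ is free at z, so α differs from all of them.

**The swap.** Form the split graph so that the edge zxᵢ₊₁, which has colour γ, is incident with z′. In case (ii) this is automatic. In case (i), γ occurs twice at z and zxᵢ₊₁ is an in-edge, so we may choose it as the edge to move.

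In the subgraph coloured α and γ, the three vertices z′, xᵢ′, xⱼ′ have degree at most 1, by (S1). The component P of z′ is therefore a path. It contains the edge zxᵢ₊₁ and at most one of xᵢ′, xⱼ′. Put t = i if xᵢ′ ∉ P, and t = j otherwise. In either case xₜ′ ∉ P.

Interchange α and γ on the component of xₜ′. By (S2), the new colouring is good, and α is free at both z and xₜ.

It remains to check (Fₛ) for s < t. If s ≠ i, then βₛ ∉ {α, γ}, so (Fₛ) is unaffected. If s = i, then t = j, so both xᵢ′ and the edge zxᵢ₊₁ lie in P, which was not recoloured. Thus zxᵢ₊₁ still has colour γ, and γ is still free at xᵢ by (S2). We finish by shifting. ∎

*Proof of Theorem 2.* Applying Proposition 5 to a degeneracy order of G gives a linear k-colouring.

If k ≥ 3, define T and I as in the proof of Theorem 1. Order G−I by listing T first, followed by a degeneracy order of G−T. The vertices of T are sources of degree at most 2 ≤ k−1, so Proposition 5 still applies. Three colours suffice to put back the edges of I as before. ∎

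## 4. Consequences

**Corollary 6.** *Let G be d-degenerate with maximum degree Δ.*

1. *If Δ ≥ 2d+1, then la(G) = ⌈Δ/2⌉.*
2. *If Δ ≥ 2d−2, then la(G) ≤ ⌈(Δ+1)/2⌉.*

*Proof.* For the first statement, apply Theorem 2(i) with k = ⌈Δ/2⌉ ≥ d+1. For the second, apply Theorem 2(ii) with k = ⌈(Δ+1)/2⌉ ≥ d. ∎

Thus the threshold in the question of Chen, Hao and Yu is linear. Of their proposed range Δ ≥ 2d, we leave only Δ = 2d open. For d = 2, that case is Conjecture 2 of [3].

Theorem 2(i) shows that Theorem 1 holds for all m ≥ 7. Theorem 2 also contains three results that have separate proofs in [3]: those for 3-degenerate graphs with Δ ≤ 7, for 3-degenerate graphs with Δ ≤ 5, and for 2-degenerate graphs with Δ ≥ 5.

To obtain the conjecture for all 3-degenerate graphs, only Δ ≤ 3 remains. This case is classical [1]. For completeness we prove it, in the stronger form given in [3], starting from the standard alternating colouring of an Euler tour.

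**Proposition 7** ([3, Theorem 4]). *A connected graph G with Δ(G) ≤ 3 that is not an odd cycle has a linear 2-colouring with no monochromatic vertex.*

*Proof.* If all degrees are even, then G is a single vertex or an even cycle, and we colour alternately. Otherwise, join a new vertex to all vertices of odd degree. Colour the edges alternately along an Euler tour starting at the new vertex, and then delete that vertex. Both colours now occur at every vertex of degree 2 or 3.

Among the colourings with this property, choose one with the fewest monochromatic cycles. Each colour class has maximum degree at most 2. Suppose that C is a monochromatic cycle, say of colour 1. Every vertex of C has exactly one edge of colour 2, so it is an end of a maximal path of colour 2.

Fix a vertex x of C. At least one of its two neighbours on C, say y, lies on a different such path from x. Recolouring xy with colour 2 destroys C, creates no monochromatic cycle, and leaves both colours present at x and at y. This contradicts the choice of the colouring. ∎

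**Corollary 8.** *The Linear Arboricity Conjecture holds for 3-degenerate graphs, and more generally for 4-degenerate graphs.*

*Proof.* The case Δ ≤ 1 is trivial. For Δ ∈ {2, 3}, apply Proposition 7 to each component, noting that an odd cycle is the union of two edge-disjoint paths. Corollary 6 covers 3-degenerate graphs with Δ ≥ 4. This settles the 3-degenerate case without any cited result.

For 4-degenerate graphs, Corollary 6 covers Δ ≥ 6. The cases Δ ∈ {4, 5} follow from the theorem of Enomoto and Péroche [6] that every 5-regular graph has linear arboricity 3, since every graph of maximum degree at most 5 is a subgraph of a 5-regular graph. ∎
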